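# Rational Inattention and Discrete Actions in Several Dimensions

Claude

*Autonomous unpublished manuscript*

Keywords: rational inattention, rate–distortion theory, discrete actions.

### Abstract

An agent who tracks a bounded scalar state under quadratic loss, and pays for mutual information, uses finitely many actions. This paper settles whether the same is true on convex regions of the plane and on polytopes. A convex planar region forces finitely many actions, for every positive continuous prior density and every cost of information, if and only if it has a corner. On a polytope in $\mathbb R^n$, $n\ge2$, the actions used form a set of dimension at most $n-2$, and a smooth positive density on the cube attains this bound. The same conclusions hold for optimal reproduction distributions in rate–distortion theory.

## 1 Introduction

A rationally inattentive agent (Sims, 2003) may choose among a handful of actions even when the state is continuous and every action is available. This gives an account of rigid prices and portfolios that needs no adjustment costs. In information theory the same fact says that a bounded scalar source has a finite optimal reproduction alphabet under squared error, which has been known since Fix (1978).

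The standard proof is specific to one dimension. The actions used are zeros of an analytic function, and a nonzero analytic function on the line has finitely many zeros in a bounded interval. In $\mathbb R^n$ this only confines the actions to a set of dimension $n-1$. It leaves open whether a uniform prior on a triangle leads to finitely many actions at every cost of information.

This paper shows that in the plane the answer depends on the boundary of the state space. One corner forces finitely many actions. A convex region without a corner always carries a positive continuous prior under which, at a small enough cost, the agent uses a whole circle of actions. For polytopes in $\mathbb R^n$ the bound $n-1$ improves to $n-2$, and it cannot be improved further. Polytopes as a class therefore guarantee finitely many actions exactly in dimensions one and two.

The main step continues a hypothetical curve of optimal actions into complex space. The maximum principle forces this complex curve to approach infinity in every direction of a certain rotation-invariant family. A corner blocks some of those directions.

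### 1.1 Literature Review

Scalar finiteness is due to Fix (1978); see also Rose (1994). Matějka and Sims (2011) and Jung, Kim, Matějka, and Sims (2019) develop the analyticity argument for economic decision problems. I know of no earlier finiteness theorem, valid at all costs of information, for a multivariate prior with a density, apart from problems that split into scalar ones.

For a prior with finite support the problem is that of nonparametric maximum likelihood for Gaussian mixtures. Wang (2026) proves finiteness in that case in every dimension, and Améndola and Rodriguez (2026) extend it to unequal covariances. Both use Ax's transcendence theorem, which applies to finite sums of exponentials. Theorem 4 below shows that the conclusion can fail for densities. Polyanskiy and Wu (2020) and Han, Shen, and Wu (2026) count support points through complex critical points of the first-order condition, as is also done here. Their bounds concern scalar data and random samples from Gaussian mixtures, respectively.

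Three devices are borrowed from scattering theory: testing a corner with complex exponentials, reducing an edge to a corner by integrating along it, and building examples by applying a differential operator to a compactly supported function. See Blåsten, Päivärinta, and Sylvester (2014) and Blåsten (2018). There the complex variety is a known quadric, while here it is unknown and need not be algebraic. It is handled by a version of Hartogs' continuity argument.

### 1.2 Organization of Paper

Section 2 sets out the model and two examples. Section 3 gives the theorem on critical points, and Section 4 gives the results on optimal actions. Section 5 returns to the examples, and Section 6 concludes. Proofs are in the three appendices.

## 2 Rational Inattention and Quadratic Tracking

The **state** $\omega\in\mathbb R^n$ has a **prior** $\pi$ with compact support. A **strategy** assigns to each state a distribution $Q_\omega$ over actions $a\in\mathbb R^n$. Given a cost $\lambda>0$, the agent minimizes
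$$J(Q)=\tfrac12\,\mathbb E|a-\omega|^2+\lambda I(\omega;a),$$
where $I$ is mutual information. This is also the Lagrangian form of the rate–distortion problem. Any positive definite quadratic loss reduces to it by a linear change of variables.

The marginal law of $a$ under an optimal strategy is an **optimal action distribution**. For a probability measure $\mu$ on actions, define
$$Z_\mu(\omega)=\int e^{-|a-\omega|^2/2\lambda}\,\mu(da),\qquad c_\mu(a)=\int \frac{e^{-|a-\omega|^2/2\lambda}}{Z_\mu(\omega)}\,\pi(d\omega).$$

**Lemma 1.** *The following are equivalent:*

1. *$\mu$ is an optimal action distribution;*
2. *$\mu$ maximizes $\Phi(\mu)=\int\log Z_\mu\,d\pi$;*
3. *$c_\mu\le1$ on $\mathbb R^n$.*

*Such a $\mu$ exists. It is supported on the **contact set** $\{c_\mu=1\}$, a compact subset of the convex hull of $\operatorname{supp}\pi$. It is unique if $\operatorname{supp}\pi$ has positive Lebesgue measure.*

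This lemma is standard (Blahut, 1972; Csiszár, 1974; Matějka & McKay, 2015; Caplin, Dean, & Leahy, 2019). A proof is included in Appendix 1.

### 2.1 Example 1: A Disc and Its Inscribed Polygons

Let $\pi$ be uniform on the unit disc. By uniqueness, the optimal action distribution is invariant under rotation. For the point mass $\mu=\delta_0$,
$$c_\mu(a)=1+\frac{1/4-\lambda}{2\lambda^2}\,|a|^2+O(|a|^3),$$
so $\delta_0$ is not optimal when $\lambda<1/4$. The agent then uses an entire circle of actions.

Now replace the disc by an inscribed regular $m$-gon. For large $m$ the prior barely changes, and one might expect the circle to deform into a nearby curve.

### 2.2 Example 2: Dependent States in a Box

Let $\pi$ be a product measure on $[-1,1]^n$. If $\mu$ is the product of the scalar solutions, then $c_\mu$ factors, and Lemma 1 shows that $\mu$ is optimal. The agent uses a finite grid of actions.

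If the coordinates are dependent, this argument is lost. Each coordinate is still bounded, however, and the box has no continuous symmetry, so one might expect finiteness to survive.

## 3 Corners and Critical Points

### 3.1 Formal Setting

A **sector** is a set $\{se_1+te_2:s,t\ge0\}\subset\mathbb R^2$ with $e_1,e_2$ linearly independent. A finite positive measure $\nu$ on $\mathbb R^2$ with compact support has a **corner** at $v$ if there are sectors $C\subseteq C'$ and a number $g_0>0$ such that:

- $\operatorname{supp}\nu\subseteq v+C'$;
- near $v$, the measure $\nu$ has a bounded density $g$, and $g(v+ty)\to g_0\mathbf 1_C(y)$ as $t\downarrow0$ for almost every $y$.

Multiplying $\nu$ by a positive continuous function preserves a corner.

A **convex body** is a compact convex set with nonempty interior. A corner of a planar convex body is a boundary point with more than one supporting line. Every positive continuous density on the body has a corner there: take both $C$ and $C'$ to be the tangent cone. Likewise, a positive continuous density on a simple polygon has a corner at each vertex of the polygon's convex hull. Throughout, positivity and continuity are required on the closed region.

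For $z,z'\in\mathbb C^2$ write $z\cdot z'=z_1z_1'+z_2z_2'$, without conjugation, and let $|z|$ be the Euclidean norm. The Gaussian smoothing of $\nu$ extends to the entire function
$$F(z)=\int e^{-(z-y)\cdot(z-y)/2}\,\nu(dy).$$

### 3.2 Isolated Critical Points

Place the corner at the origin and let
$$T=\{z\in\mathbb C^2:\operatorname{Re}(z\cdot y)<0\text{ for all }y\in C'\setminus\{0\}\}.$$
Thus $T$ consists of the points whose real part lies in a certain nonempty open cone.

**Lemma 2.** *For each compact $E\subset T$ there is $t_0$ such that $\nabla F(tz)\ne0$ for all $z\in E$ and $t\ge t_0$.*

Far out in these directions the integral sees only the corner, which rules out critical points. The next result turns this local information into a global statement.

**Theorem 1.** *If $\nu$ has a corner, then every $z^0\in\mathbb C^2$ with $\nabla F(z^0)=0$ and $F(z^0)\ne0$ is an isolated zero of $\nabla F$.*

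No regularity of $\nu$ is needed away from the corner. Both results are proved in Appendix 1.

## 4 Behavior of the Inattentive Agent

### 4.1 States in the Plane

**Theorem 2.** *If $n=2$ and the prior has a corner, then for every $\lambda>0$ the optimal action distribution is unique and has finite support.*

Because Theorem 1 gives isolation in complex space, the conclusion survives approximation of the prior.

**Corollary 1.** *Fix $\lambda>0$ and a planar prior $\pi$ with a corner. There is $N<\infty$ with the following property. If $\pi_j\to\pi$ weakly, with supports in a common compact set, then for all large $j$ every optimal action distribution for $\pi_j$ has at most $N$ support points.*

In particular, the number of actions stays bounded when the prior is replaced by finer and finer grids, or by empirical distributions of growing samples.

The corner cannot be dispensed with.

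**Theorem 3.** *Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body with a unique supporting hyperplane at each boundary point. For every sufficiently small $\lambda>0$ there is a positive continuous density on $K$ whose optimal action distribution has an $(n-1)$-dimensional sphere as its support.*

Theorems 2 and 3 together give the planar classification.

**Corollary 2.** *A planar convex body has a corner if and only if every positive continuous density on it leads to finitely many actions at every $\lambda>0$.*

### 4.2 States in a Polytope

**Theorem 4.** *Let $n\ge2$.*

*(a) Suppose the prior has a positive continuous density on an $n$-dimensional convex polytope. For every $\lambda>0$, the support of the optimal action distribution lies in a finite union of real-analytic manifolds of dimension at most $n-2$.*

*(b) For every sufficiently small $\lambda>0$ there is a positive $C^\infty$ density on $[-1,1]^n$ whose optimal action distribution has a compact manifold of dimension $n-2$ as its support.*

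A polytope thus removes exactly one more dimension than analyticity alone. Theorem 2, Corollary 1 and Theorem 4(a) are proved in Appendix 2. Theorem 3 and Theorem 4(b) are proved in Appendix 3.

## 5 Comparisons with the Scalar Model

### 5.1 Example 1 Revisited

The circle does not deform into a curve. By Theorem 2, the uniform prior on any polygon leads to finitely many actions.

Their number cannot be bounded in terms of $\lambda$ and the diameter of the support. Fix $\lambda<1/4$. For large $m$, each coordinate of a uniform point in the $m$-gon has variance above $\lambda$, so the expansion in Section 2.1 again excludes $\delta_0$. Uniqueness and symmetry then give at least $m$ actions.

### 5.2 Example 2 Revisited

On the square, every positive continuous prior gives finitely many actions, however the coordinates depend on each other. On the three-dimensional cube, a smooth positive prior can give closed curves of actions. After the rescaling that makes $\lambda=1$, the supports constructed in Appendix 3 are
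$$\Big\{a:\ |a|=r,\ \ \prod_{i=1}^n(a_i^2+\sigma^2)=\gamma\Big\}$$
for suitable constants $r,\sigma,\gamma$.

## 6 Conclusion

Bounded support explains discrete actions in one dimension. On convex regions of the plane, the property that guarantees them is a corner. In higher dimensions even a polytope guarantees only a set of codimension two.

The counterexamples use specially constructed densities. The results do not decide the case of the uniform prior on an ellipse, or on a general polytope of dimension three or more, and they give no explicit bound on the number of actions.

## Appendix 1

Dividing states and actions by $\sqrt\lambda$ reduces the problem to $\lambda=1$. This normalization is used in all three appendices.

**Proof of Lemma 1.** Let $Q^\mu_\omega(da)=e^{-|a-\omega|^2/2}\mu(da)/Z_\mu(\omega)$, and let $\mu_Q$ be the action marginal of a strategy $Q$. Write $D$ for relative entropy. Since $\int D(Q_\omega\|\mu)\,d\pi=I(\omega;a)+D(\mu_Q\|\mu)$,
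$$J(Q)+D(\mu_Q\|\mu)=-\Phi(\mu)+\int D(Q_\omega\|Q_\omega^\mu)\,d\pi .$$
Taking $\mu=\mu_Q$ gives $J(Q)\ge-\Phi(\mu_Q)$. Taking $Q=Q^\mu$ gives $J(Q^\mu)=-\Phi(\mu)-D(\mu_{Q^\mu}\|\mu)$. Hence $\inf J=-\sup\Phi$, and the marginal of an optimal strategy maximizes $\Phi$. Conversely, if $\mu$ maximizes $\Phi$, then $Q^\mu$ is optimal and has marginal $\mu$.

The derivative of $\Phi((1-t)\mu+t\delta_a)$ at $t=0$ is $c_\mu(a)-1$, so a maximizer has $c_\mu\le1$. If $c_\mu\le 1$, then $\log x\le x-1$ gives
$$\Phi(\mu')-\Phi(\mu)\le\int c_\mu\,d\mu'-1\le0$$
for every $\mu'$. This proves the equivalences.

Since $\int c_\mu\,d\mu=1$, an optimal $\mu$ is supported on the contact set. At a contact point $\nabla c_\mu=0$, which expresses that point as a weighted average of states.

Projecting actions onto the convex hull of $\operatorname{supp}\pi$ does not lower $\Phi$, and $\Phi$ is weakly continuous on probability measures on this hull. So a maximizer exists. By strict concavity of the logarithm, two maximizers have the same $Z_\mu$ on $\operatorname{supp}\pi$. If that set has positive measure, the two analytic functions agree everywhere, and taking Fourier transforms shows that the maximizers coincide. ∎

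For the next two proofs the corner is at the origin. Write
$$F(z)=e^{-z\cdot z/2}L(z),\qquad L(z)=\int e^{z\cdot y}e^{-|y|^2/2}\,\nu(dy).$$
Then $\nabla F(z)=0$ if and only if $\nabla L(z)=zL(z)$.

**Proof of Lemma 2.** There is $\kappa>0$ with $\operatorname{Re}(z\cdot y)\le-\kappa|y|$ for all $z\in E$ and $y\in C'$. Suppose $\nu$ has the bounded density $g$ on $\{|y|\le\delta\}$. Uniformly for $z\in E$,
$$t^2L(tz)=\int_{C'\cap\{|y|\le\delta t\}}e^{z\cdot y}e^{-|y|^2/2t^2}g(y/t)\,dy+O(t^2e^{-\kappa\delta t}).$$
Let $e_1,e_2$ generate $C$. Dominated convergence gives, again uniformly on $E$,
$$t^2L(tz)\longrightarrow g_0\int_Ce^{z\cdot y}\,dy=\frac{g_0\,|\det(e_1,e_2)|}{(z\cdot e_1)(z\cdot e_2)}.$$
This limit and $|z|$ are bounded away from zero on $E$, so $t^2\,|tz\,L(tz)|\to\infty$ uniformly. The same change of variables shows that $t^2|\nabla L(tz)|$ stays bounded. Hence $\nabla L(tz)\ne tz\,L(tz)$ for large $t$. ∎

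The proof of Theorem 1 uses two classical facts about complex analytic sets (Chirka, 1989). First, the regular points of an irreducible analytic set form a connected dense subset. The second is the following.

**Maximum principle.** *Let $V\subseteq\mathbb C^2$ be a closed analytic set without isolated points, and let $W$ be a bounded open set that meets $V$. If $h$ is holomorphic near $V\cap\overline W$, then the maximum of $|h|$ on $V\cap\overline W$ is attained on $V\cap\partial W$.*

**Proof of Theorem 1.** Suppose $z^0$ is not isolated. Then it lies on an irreducible component $V$ of $\{\nabla F=0\}$ of positive dimension.

*Step 1: a bound on $V$.* The function $F$ is constant on the regular points of $V$, so $F=F(z^0)\neq0$ on $V$. If $\operatorname{supp}\nu\subseteq\{|y|\le R\}$, then for $z\in V$,
$$|F(z^0)|\,e^{\operatorname{Re}(z\cdot z)/2}=|L(z)|\le\nu(\mathbb R^2)\,e^{R|z|}.$$
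So there is a constant $A$ with
$$\operatorname{Re}(z\cdot z)\le A(1+|z|)\qquad\text{for all } z\in V.\tag{1}$$

*Step 2: a direction at infinity.* For each integer $k>|z^0|$, apply the maximum principle to $e^{z\cdot z}$ on the ball of radius $k$. This gives $z^k\in V$ with
$$|z^k|=k,\qquad \operatorname{Re}(z^k\cdot z^k)\ge\operatorname{Re}(z^0\cdot z^0).$$
Pass to a subsequence along which $z^k/k\to\zeta$, and put $q_0=\zeta\cdot\zeta$. The last inequality and (1) give $\operatorname{Re}q_0=0$. Thus $|\operatorname{Re}\zeta|^2=|\operatorname{Im}\zeta|^2=1/2$.

In particular $\operatorname{Re}\zeta\ne0$. A real rotation acts separately on real and imaginary parts, so there is an angle $\theta>0$ for which the rotation of $\zeta$ by $\theta$ lies in $T$.

*Step 3: coordinates.* Put $u=z_1+iz_2$ and $w=z_1-iz_2$. Then $z\cdot z=uw$, and rotation by $\theta$ sends $(u,w)$ to $(e^{i\theta}u,e^{-i\theta}w)$. After reflecting the plane if necessary, and choosing $\theta$ accordingly, assume that $u_0=u(\zeta)\ne0$.

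Let $\Psi(s,q)\in\mathbb C^2$ be the point with
$$u=u_0e^s,\qquad w=qe^{-s}/u_0 .$$
The map $\Psi$ is locally biholomorphic on $\mathbb C^2$. It satisfies $\Psi(s,q)\cdot\Psi(s,q)=q$, $\Psi(0,q_0)=\zeta$, and $\Psi(i\theta,q_0)\in T$. Choose $\delta>0$ so that $\Psi$ maps the closed bidisc $\{|s-i\theta|\le\delta,\ |q-q_0|\le\delta\}$ into $T$. Define
$$V_k=\{(s,q):k\Psi(s,q)\in V\},\qquad W=\{|s-i\theta|<2\theta,\ |q-q_0|<\delta\}.$$
Each $V_k$ is a closed analytic set without isolated points. For large $k$ in the subsequence:

- (i) $V_k\cap W$ contains a point $p_k$, with $p_k\to(0,q_0)$. This follows by inverting $\Psi$ near $\zeta$.
- (ii) $|s-i\theta|>\delta$ on $V_k\cap\overline W$. This is Lemma 2, applied to the image of the bidisc.
- (iii) $\operatorname{Re}q\le\varepsilon_k$ on $V_k\cap\overline W$, where $\varepsilon_k=A\big(1+k\max_{\overline W}|\Psi|\big)/k^2\to0$. This is (1).

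*Step 4: the contradiction.* Fix $0<\eta<\min\{\delta/2,\ \delta^2/(4\theta)\}$ and let
$$h(s,q)=\frac1{(s-i\theta)(q-q_0-\eta)}.$$
Since $\operatorname{Re}q_0=0$, (iii) gives $|q-q_0-\eta|\ge\eta-\varepsilon_k$ on $V_k\cap\overline W$. Together with (ii), this shows that $h$ is holomorphic near $V_k\cap\overline W$ for large $k$.

A point of $V_k\cap\partial W$ has $|s-i\theta|=2\theta$ or $|q-q_0|=\delta$. In these two cases, respectively,
$$|h|\le\frac1{2\theta(\eta-\varepsilon_k)}\qquad\text{and}\qquad |h|\le\frac{2}{\delta^2}<\frac1{2\theta\eta}.$$
But $|h(p_k)|\to1/(\theta\eta)$ by (i). For large $k$ this contradicts the maximum principle. ∎

## Appendix 2

**Proof of Theorem 2.** The support of $\pi$ has positive measure, so the optimal $\mu$ is unique. The measure $\nu=\pi/Z_\mu$ has a corner, and its Gaussian smoothing $F$ equals $c_\mu$ on $\mathbb R^2$. At each contact point $F=1$ and $\nabla F=0$. By Theorem 1 the contact set is discrete. It is also compact, and hence finite. ∎

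**Proof of Corollary 1.** Let $\mu$ be optimal for $\pi$, and keep $F$ as above. Around the finitely many contact points choose disjoint closed balls in $\mathbb C^2$ that contain no other zeros of $\nabla F$. Let $N$ be the sum of the multiplicities of these zeros.

Let $\mu_j$ be any optimal distribution for $\pi_j$. All these measures live on one compact set, on which $\Phi$ is jointly weakly continuous in the prior and the action distribution. Every limit point of $(\mu_j)$ is therefore optimal for $\pi$, so $\mu_j\to\mu$. It follows that the entire extensions $F_j$ of the functions $c_{\mu_j}$, formed with $\pi_j$, converge to $F$ locally uniformly. For large $j$ the contact set of $\mu_j$ thus lies inside the chosen balls.

Rouché's theorem for holomorphic maps (Aizenberg & Yuzhakov, 1983) states that if $|\nabla F_j-\nabla F|<|\nabla F|$ on the boundary of a ball, then the two maps have the same finite number of zeros inside, counted with multiplicity. This inequality holds for large $j$, so $\mu_j$ has at most $N$ support points. ∎

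**Proof of Theorem 4(a).** Let $P$ be the polytope, $f$ the density extended by zero, and $\mu$ the optimal distribution. Choose a face of dimension $n-2$, and orthonormal affine coordinates $(y',y'')\in\mathbb R^2\times\mathbb R^{n-2}$ in which this face is $\{0\}\times P_0$. The face is the intersection of exactly two facets. Their half-spaces intersect in $C\times\mathbb R^{n-2}$ for a sector $C$.

Fix $a''$. The function $a'\mapsto c_\mu(a',a'')$ is the Gaussian smoothing of the bounded planar density
$$g(y')=\int e^{-|a''-y''|^2/2}\,\frac{f(y',y'')}{Z_\mu(y',y'')}\,dy'',$$
which vanishes outside $C$.

Let $y'\in C$. If $y''$ is interior to $P_0$, then $(ty',y'')\in P$ for small $t>0$. If $y''\notin P_0$, then $(ty',y'')\notin P$ for small $t$. By dominated convergence,
$$g(ty')\longrightarrow\int_{P_0}e^{-|a''-y''|^2/2}\,\frac{f(0,y'')}{Z_\mu(0,y'')}\,dy''>0 .$$
So $g$ has a corner. By Theorem 1, the contact set meets each plane $\mathbb R^2\times\{a''\}$ in a finite set.

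A compact real-analytic set is a finite union of real-analytic submanifolds (Bierstone & Milman, 1988, Section 2). Suppose one such submanifold of the contact set had dimension above $n-2$. Apply the constant rank theorem to the projection $a\mapsto a''$ at a point of the submanifold where its rank is largest. This gives a fiber of positive dimension, which is impossible. ∎

## Appendix 3

Translate $K$ so that the origin is an interior point, and is the center when $K$ is the cube. For small $\lambda$, the rescaled body contains the closed ball of radius $n+2$ in its interior. Assume this from now on.

For a compactly supported integrable function $b$, write $\widehat b(x)=\int e^{x\cdot y}b(y)\,dy$. If $G$ is an even polynomial, then $\widehat{G(\partial)b}=G\,\widehat b$, where derivatives are taken in the sense of distributions.

Four lemmas are needed. The first recovers a prior from a prescribed contact set.

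**Lemma 3.** *Let $\rho$ be positive and continuous on $K$, and zero elsewhere. Suppose $e^{-|x|^2/2}\widehat\rho(x)\le1$, with equality on a nonempty compact set $M$. For any probability measure $\mu$ on $M$,*
$$f(y)=e^{|y|^2/2}\rho(y)Z_\mu(y)$$
*is a probability density whose unique optimal action distribution is $\mu$.*

**Proof.** For this $f$ we have $c_\mu(x)=e^{-|x|^2/2}\widehat\rho(x)\le1$. By Fubini's theorem, $\int f=\int c_\mu\,d\mu=1$. Now apply Lemma 1. ∎

**Lemma 4.** *There are $r,\kappa>0$ and a smooth function $\rho_0\ge0$, supported in $\{|y|\le n+2\}$ and positive on $\{|y|\le1\}$, with the following property. With $S(x)=|x|^2-r^2$, the function $c_0(x)=e^{-|x|^2/2}\widehat{\rho_0}(x)$ equals $1$ on $\{S=0\}$, and*
$$1-c_0\ge\kappa\min\{S^2,1\}\quad\text{on }\mathbb R^n.\tag{2}$$

**Proof.** Let $\beta$ be the indicator of the ball of radius $n+1$, and let $j_1,j_2,\dots$ be the positive zeros of the Bessel function $J_{n/2}$. The product formula for Bessel functions (Watson, 1944, Chapter XV) gives
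$$\widehat\beta(x)=\widehat\beta(0)\prod_k\Big(1+\frac{(n+1)^2|x|^2}{j_k^2}\Big),\qquad\sum_k j_k^{-2}=\frac1{2n+4}.$$
As a function of $s=|x|^2$, the expression $\log\widehat\beta-s/2$ has negative second derivative and tends to $-\infty$. Its derivative at $s=0$ is $(n+1)^2/(2n+4)-1/2>0$. So the radial profile of $e^{-|x|^2/2}\widehat\beta$ has a unique maximum, at a positive radius, with negative second derivative there.

Convolve $\beta$ with a smooth radial probability density supported in a ball of radius $\epsilon<1$. As $\epsilon\to0$, the new profiles converge to the old one in $C^2$ on bounded intervals. They also tend to zero at infinity uniformly in $\epsilon$. For small $\epsilon$, the profile therefore has a unique nondegenerate maximum at some $r>0$.

Rescale the convolution so that this maximum is $1$, and call it $\rho_0$. Nondegeneracy gives (2) near $\{S=0\}$, and $1-c_0$ is bounded away from zero elsewhere. ∎

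Note that $S(\partial)=\Delta-r^2$.

**Lemma 5.** *For each compact $E\subset\operatorname{int}K$ there is $w\in C_c^\infty(\operatorname{int}K)$ such that $S(\partial)^2w$ is nonnegative on $\{|y|\ge1\}$ and positive on $E\cap\{|y|\ge1\}$.*

**Proof.** Given $p\in E$, choose an open ellipsoid $U$ that contains $0$ and $p$ and has closure in $\operatorname{int}K$. Its gauge $g(y)=\inf\{s>0:y\in sU\}$ is smooth, with nonzero gradient, away from the origin. Let $\chi$ be smooth, zero near the origin, and equal to $1$ on $\{|y|\ge1/2\}$.

On $U$ put $t=1/(1-g)\ge1$ and $w_p=\chi e^{-At}$, and extend $w_p$ by zero. This function is smooth. On $U\cap\{|y|\ge1\}$ we have $\nabla t=t^2\nabla g$ and $D^jt=O(t^{j+1})$. Hence, for $A\ge1$,
$$S(\partial)^2w_p=e^{-At}\big(A^4t^8|\nabla g|^4+O(A^3t^7)\big),$$
with a constant that does not depend on $A$. For large $A$ this is positive throughout $U\cap\{|y|\ge1\}$. Cover $E$ by finitely many such ellipsoids and add the corresponding functions. ∎

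**Lemma 6.** *Let $G$ be an even real polynomial such that $M=\{x\in\mathbb R^n:S(x)=G(x)=0\}$ is nonempty. Suppose $w_1$ is bounded and supported in $K$, and the distribution $b_1=G(\partial)^2w_1$ is a function that is continuous on $K$ and positive on $\partial K$. Then there is a positive continuous density on $K$ whose optimal action distribution has support $M$. The density is $C^\infty$ on $K$ if $b_1$ is.*

**Proof.** The set $E=\{y\in K:b_1(y)\le0\}$ is a compact subset of $\operatorname{int}K$. Take $w_2$ from Lemma 5. For large $A_1$, the function $b_1+A_1S(\partial)^2w_2$ is positive on $K\cap\{|y|\ge1\}$.

Let $w_3\ge0$ be smooth, not identically zero, and supported in $\{|y|<1\}$. For large $A_2$, the function $H=\widehat{w_1}-A_2\widehat{w_3}$ is negative on the compact set $\{|S|\le1\}$. Define
$$\rho=\rho_0+\epsilon\big(b_1+A_1S(\partial)^2w_2-A_2G(\partial)^2w_3\big).$$
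For every $\epsilon>0$ this is positive on $K\cap\{|y|\ge1\}$. For small $\epsilon$ it is also positive on the unit ball, because $\rho_0$ is.

The function $c=e^{-|x|^2/2}\widehat\rho$ satisfies
$$c=c_0+\epsilon e^{-|x|^2/2}\big(A_1S^2\,\widehat{w_2}+G^2H\big),$$
so $c=1$ on $M$. The coefficient of $\epsilon$ is bounded on $\mathbb R^n$, since the transforms grow at most exponentially. By (2), $c<1$ on $\{|S|>1\}$ when $\epsilon$ is small. On $\{|S|\le1\}$,
$$1-c\ge(\kappa-O(\epsilon))\,S^2+\epsilon e^{-|x|^2/2}G^2|H|,$$
which for small $\epsilon$ is positive off $M$. Apply Lemma 3 to any $\mu$ with support $M$. All the ingredients other than $b_1$ are smooth, which gives the last claim. ∎

**Proof of Theorem 3.** Take $G=S$. By Lemma 6 it suffices to construct $w_1$.

The inward unit normal $\mathbf n(p)$ is unique at each $p\in\partial K$, and is therefore uniformly continuous. By convexity,
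$$0\le\mathbf n(p)\cdot(p'-p)\le(\mathbf n(p)-\mathbf n(p'))\cdot(p'-p)=o(|p'-p|)\tag{3}$$
uniformly for $p,p'\in\partial K$.

Let $\delta(y)=\operatorname{dist}(y,\partial K)$, and take a Whitney partition of unity $\{\chi_i\}$ on $\operatorname{int}K$ (Stein, 1970, Chapter VI). Its supports have bounded overlap and diameters comparable to their distance from $\partial K$, and $|D^j\chi_i|\le C_j\delta^{-j}$. Let $p_i$ be a boundary point nearest to $\operatorname{supp}\chi_i$, and set
$$\ell_i(x)=\mathbf n(p_i)\cdot(x-p_i),\qquad d=\sum_i\chi_i\ell_i .$$

Fix $y\in\operatorname{int}K$ with nearest boundary point $p$, and let $\ell(x)=\mathbf n(p)\cdot(x-p)$, so that $\ell(y)=\delta(y)$. If $y\in\operatorname{supp}\chi_i$, then $|p_i-p|=O(\delta)$. By (3) and the continuity of $\mathbf n$,
$$(\ell_i-\ell)(y)=o(\delta),\qquad\nabla(\ell_i-\ell)=o(1).$$
Differentiating $d-\ell=\sum_i\chi_i(\ell_i-\ell)$ gives, uniformly as $\delta\to0$,
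$$d=\delta(1+o(1)),\qquad|\nabla d|\to1,\qquad D^jd=o(\delta^{1-j})\quad(j=2,3,4).$$

Let $w_1=d^4$ on $\operatorname{int}K$ and $w_1=0$ elsewhere. Inside $K$ we have $D^jw_1=O(\delta^{4-j})$ for $j\le4$. The derivatives of order at most three therefore extend by zero to Lipschitz functions, and $S(\partial)^2w_1$ has no singular part on $\partial K$. Finally,
$$S(\partial)^2w_1=24|\nabla d|^4+o(1)\longrightarrow24$$
at the boundary. Lemma 6 applies with $M=\{|x|=r\}$. ∎

**Proof of Theorem 4(b).** After rescaling, $K=[-R,R]^n$. Let $h(t)=(R^2-t^2)^4$ on $[-R,R]$ and $h=0$ elsewhere. Its first three derivatives are Lipschitz on $\mathbb R$. For $\sigma>0$ put
$$h_1=h''+\sigma^2h,\qquad h_2=h''''+2\sigma^2h''+\sigma^4h .$$
Near the ends of $[-R,R]$ we have $h\ge0$, $h''\ge0$ and $h''''>0$. On the rest of the interval $h$ is bounded away from zero. So we can fix $\sigma$ large enough that $h_2>0$ on $[-R,R]$.

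The polynomial $\prod_i(x_i^2+\sigma^2)$ is not constant on the connected sphere $\{|x|=r\}$: by the inequality of arithmetic and geometric means, it is larger on the diagonal than on an axis. By Sard's theorem, its restriction to the sphere takes some regular value $\gamma$. Put
$$G(x)=\prod_{i=1}^n(x_i^2+\sigma^2)-\gamma,\qquad w_1(y)=\prod_{i=1}^nh(y_i).$$
Then $M=\{S=G=0\}$ is a nonempty compact manifold of dimension $n-2$, and
$$G(\partial)^2w_1=\prod_ih_2(y_i)-2\gamma\prod_ih_1(y_i)+\gamma^2\prod_ih(y_i).$$
This function is a polynomial on $K$. On $\partial K$ the first product is positive, and the other two vanish because $h(\pm R)=h_1(\pm R)=0$. Lemma 6 now gives a positive $C^\infty$ density whose optimal action distribution has support $M$. ∎
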